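\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,fullpage}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\nO}{{\textnormal O}}
\newcommand{\Fix}{{\rm Fix}\,}
\newcommand{\rd}{{\rm d}}
\newcommand{\cB}{{\cal B}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill{\bf QED}\vspace{5mm}}

\begin{document}
\title{Principal cycles of heteroclinic networks in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fate of typical trajectories near a type A heteroclinic network of a generic $\Gamma$-equivariant system in $\R^n$, for every $n$ and every finite $\Gamma\subset\nO(n)$. The eigenvalues at the equilibria are real and simple. The network may branch and may contain continua of connections, and it is not assumed to be stable. We attach an index to a connection equipped with a normal direction and show that this index cannot increase along nearby trajectories. It follows that every trajectory converging to the network accumulates on only finitely many connections. Outside a set of Hausdorff dimension at most $n-1$, it converges to a principal cycle, i.e., to a cycle of strong unstable manifolds. This yields necessary and sufficient stability conditions, previously known for simple networks in $\R^4$, and proves a conjecture of Ashwin and Chossat for this class of networks. For stable cycles with larger isotropy or complex eigenvalues we prove, under a condition on the symmetry, that the principal connections are selected after almost every perturbation from an explicit random family. An example shows that this condition cannot be omitted.
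\end{abstract}

\section{Introduction}\label{sec1}

A trajectory near a heteroclinic network rests at one equilibrium after another, and at each of them it may have several ways to leave. Which of these ways typical trajectories take in the long run decides what is seen in an experiment. We study this question for systems
\begin{equation}\label{sys}
\dot x=f(x),\qquad f(\gamma x)=\gamma f(x)\quad\hbox{for all }x\in\R^n,\ \gamma\in\Gamma,
\end{equation}
with smooth $f$ and finite $\Gamma\subset\nO(n)$. Such systems can have robust networks, whose connections lie in fixed-point subspaces. A network is of type A if every connection has isotropy $\Z_2$. If the subspaces have dimension greater than two, the connections typically come in continua.

Krupa and Melbourne \cite{km95} gave a sufficient condition $\rho>1$ for the asymptotic stability of a cycle, where $\rho$ is a product of ratios of eigenvalues. For type A cycles with one-dimensional unstable manifolds they showed that it is generically necessary. Weaker forms of stability of a single cycle were treated in \cite{km95b,mel91,pa11}. Ashwin and Chossat \cite{ac98} considered stable cycles with continua of connections. They singled out the \emph{principal} connections, which are tangent to the most strongly expanding directions, and conjectured that generically these form an attractor. Rodrigues \cite{rod17} proved a statement of this kind for real eigenvalues when contraction exceeds expansion at every node. Such results follow the trajectories that take the principal connections, and leave open what the others do. Even for a cycle in $\R^4$ with two equilibria and one two-dimensional connection, Castro and Lohse \cite{cl22} found that the usual methods do not decide stability.

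The difficulty is that trajectories might follow the connections in an irregular order. In networks with larger isotropy, complicated itineraries are indeed observed \cite{pr22}; see also \cite{bl24,cpr25}. Podvigina and Lohse \cite{pl18} proved that near a simple type A network in $\R^4$ almost every attracted trajectory tends to a principal cycle, and derived the conditions for stability of the network. Their proof uses cusps in two-dimensional cross sections, and they left the higher-dimensional case open.

This paper makes two contributions. The main one is a solution of the problem for type A networks with real eigenvalues in any dimension, continua of connections included. Theorem \ref{th1} shows that only finitely many connections occur in $\omega$-limit sets. Theorem \ref{th2} shows that almost every trajectory that stays near the network converges to a principal cycle with $\rho>1$, and theorem \ref{th3} gives the stability conditions. Cusps are replaced by an integer-valued Lyapunov function, obtained from a dimension count like the one for broken trajectories in Morse theory. The second contribution, theorem \ref{th4}, allows larger isotropy and complex eigenvalues, for cycles that contain their unstable manifolds. Under a condition on the symmetry, it establishes the selection of principal connections for almost every member of a random family of perturbations. These are of class $C^1$ if $\rho>1$, and smooth under a stronger explicit inequality.

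Section \ref{sec2} fixes the terminology. In section \ref{sec3} we introduce frames and their index. Section \ref{sec4} contains the stability results for type A networks, and section \ref{sec5} treats other symmetries and complex eigenvalues. Section \ref{sec6} gives examples, among them the cycle of \cite{cl22}, and section \ref{sec7} lists what remains open.

\section{Background}\label{sec2}

\subsection{Heteroclinic networks and notions of stability}

We write $\Phi_t$ for the flow of \eqref{sys}. A \emph{connection} is a non-constant trajectory that tends to an equilibrium, its \emph{source}, as $t\to-\infty$, and to an equilibrium, its \emph{target}, as $t\to\infty$. A \emph{chain} is a sequence of connections, each starting where the previous one ends. A \emph{cycle} is a closed chain together with its equilibria, which may be repeated.

\begin{definition}
A \emph{heteroclinic network} is a compact $\Gamma$-invariant set $Y$ consisting of finitely many hyperbolic equilibria and of connections between them, such that each equilibrium is both a source and a target. It is of \emph{type A} if the isotropy subgroup of each connection has order two.
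\end{definition}
The number of connections may be infinite. We require neither that $Y$ contains the unstable manifolds of its equilibria nor that connections are of saddle-sink type.

The \emph{principal eigenspace} of an equilibrium $\xi$ belongs to the eigenvalues of $\rd f(\xi)$ with the largest real part. The strong unstable manifold tangent to it is denoted by $W^{pu}(\xi)$. A connection in $W^{pu}(\xi)$ is \emph{principal}, and so is a cycle of principal connections \cite{ac98,pl18}.

Let $X$ be a cycle whose connection from $\xi_j$ to $\xi_{j+1}$ lies in a fixed-point subspace $P_j$. For type A we take $P_j$ to be the fixed-point subspace of the isotropy subgroup of the connection. Let $e_j$, $-c_j$ and $t_j$ be the largest real parts of the eigenvalues of $\rd f(\xi_j)$ on $\R^n$, on $(P_{j-1}+P_j)/P_j$ and on $\R^n/(P_{j-1}+P_j)$, respectively. Following \cite{km95}, put
\begin{equation}\label{rho}
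\rho(X)=\prod_j\rho_j,\qquad \rho_j=\min\Bigl(\frac{c_j}{e_j},\,1-\frac{t_j}{e_j}\Bigr),
\end{equation}
where a term is omitted if its space is zero.

Let $\ell$ be Lebesgue measure and $B_\delta(Y)$ the $\delta$-neighbourhood of $Y$. The \emph{$\delta$-basin} $\cB_\delta(Y)$ consists of the points whose forward trajectories stay in $B_\delta(Y)$ and converge to $Y$.

\begin{definition}[see \cite{mel91,pod12,pl18}]
The set $Y$ is \emph{fragmentarily asymptotically stable (f.a.s.)} if $\ell(\cB_\delta(Y))>0$ for all $\delta>0$. It is \emph{essentially asymptotically stable (e.a.s.)} if for all $\delta>0$
$$\lim_{\varepsilon\to0}\frac{\ell(B_\varepsilon(Y)\cap\cB_\delta(Y))}{\ell(B_\varepsilon(Y))}=1.$$
We call it \emph{e.a.s.\ at a point} $z\in Y$ if this holds with $B_\varepsilon(z)$ in place of $B_\varepsilon(Y)$.
\end{definition}
The local version is the appropriate one when different parts of $Y$ have different dimensions.

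\subsection{Linearising coordinates}

In sections \ref{sec3} and \ref{sec4}, $Y$ is a type A network satisfying two genericity conditions. The first is:
\begin{itemize}
\item[(G1)] The eigenvalues of $\rd f(\xi)$, listed with multiplicity for one equilibrium $\xi\in Y$ from each group orbit, are real and algebraically independent over $\Q$.
\end{itemize}
By Sternberg's theorem \cite{ste58}, a smooth vector field is smoothly conjugate to its linear part near an equilibrium that is \emph{non-resonant}, i.e., has no relation $\lambda_i=\sum k_j\lambda_j$ with integers $k_j\ge0$ and $\sum k_j\ge2$. Averaging the linearising map over the isotropy subgroup of $\xi$ makes it equivariant. So under (G1) each equilibrium has a \emph{chart}: a box with coordinates $y_1,\dots,y_n$ such that
\begin{equation}\label{lin}
y_i\circ\Phi_t=\exp(\lambda_it)\,y_i,
\end{equation}
where each $y_i$ is even or odd under each symmetry that fixes $\xi$. We choose the charts of conjugate equilibria to be conjugate.

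By \eqref{lin}, the coordinates of the source and of the target extend along a connection to a neighbourhood of any of its points. We denote these extensions by $y_i^-$ and $y_i^+$, respectively. The letter $C$ stands for various positive constants, and $A\asymp B$ means that $A/B$ is bounded away from $0$ and $\infty$.

\begin{remark}
Branching in higher dimensions calls for subspaces of dimension greater than two. Indeed, suppose that three different planes $P_k=\Fix\sigma_k$ contain connections of $Y$ at an equilibrium $\xi\ne0$. They are coordinate planes with a common axis, so $\sigma_1\sigma_2$ fixes $P_3$. Hence $\sigma_1\sigma_2=\sigma_3$, and $n-2=\dim\Fix\sigma_1\sigma_2=2$.
\end{remark}

\section{Frames}\label{sec3}

\subsection{Connections and frames}

Let $\kappa$ be a connection with isotropy $\{1,\sigma\}$, let $P=\Fix\sigma$, and let $S$ be the unit sphere of $P^\perp$. Write $x=z+r\nu$ with $z\in P$, $\nu\in S$ and $r\ge0$. Since $P$ is invariant, the flow lifts smoothly to $M_\sigma=P\times S\times[0,\infty)$. On the boundary $r=0$, which has dimension $n-1$, the lifted flow is
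$$(z,\nu)\mapsto\bigl(\Phi_t(z),\,\rd\Phi_t\nu/|\rd\Phi_t\nu|\bigr).$$
For a smooth function $y$ we put $\hat y=y$ if $y$ is even under $\sigma$, and $\hat y=y/r$ if $y$ is odd. In both cases $\hat y$ is smooth on $M_\sigma$ up to the boundary.

\begin{definition}
A \emph{framed connection} is a trajectory $a$ of the boundary flow that lies over a connection. We put
$$I^\pm(a)=\{i:\hat y_i^\pm=0\hbox{ on }a\},\qquad p(a)=|I^+(a)|,\qquad q(a)=|I^-(a)|,$$
and call $p(a)$ the \emph{index} of $a$.
\end{definition}
By \eqref{lin}, each $\hat y_i^\pm$ vanishes either everywhere or nowhere on $a$. The second genericity condition is:
\begin{itemize}
\item[(G2)] For each framed connection $a$ over $Y$, the restrictions to $P\times S$ of the functions $\hat y_i^-$, $i\in I^-(a)$, and $\hat y_i^+$, $i\in I^+(a)$, have linearly independent differentials along $a$.
\end{itemize}
These differentials vanish on the direction of the flow, so (G2) implies
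\begin{equation}\label{pq}
p(a)+q(a)\le n-2.
\end{equation}
We call $a$ \emph{rigid} if equality holds. In that case $a$ is locally the whole zero set in $P\times S$ of these $n-2$ functions.

\begin{lemma}\label{lgen}
Let $f_0$ have a finite $\Gamma$-invariant set of hyperbolic equilibria with real simple eigenvalues. For a residual set of $f$ in a neighbourhood of $f_0$ in the space of smooth equivariant vector fields, the following holds. The continued equilibria satisfy (G1), and they have charts for which (G2) holds for all connections between them with isotropy of order two.
\end{lemma}

\proof
We use the compact-open $C^\infty$ topology. The eigenvalues depend continuously on $f$ and can be varied independently, so (G1) is residual. Choose a neighbourhood $\cal U$ of $f_0$ and an invariant family of disjoint closed balls around the equilibria, which for $f\in\cal U$ contain no complete trajectories other than the equilibria. Let ${\cal X}_0$ be the space of equivariant vector fields that vanish on these balls. Fix $f\in\cal U$ satisfying (G1), and charts inside the balls. They are also charts for every $f+g\in\cal U$ with $g\in{\cal X}_0$. We claim that (G2) holds for a residual set of such $g$.

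Let $a$ be a framed connection of $f+g_0$ over $\kappa$. Only $1$ and $\sigma$ map $\kappa$ to itself, because such a symmetry acts on $\kappa$ as a time shift of finite order. Take a $\sigma$-invariant bump function $\chi\ge0$ at a point of $\kappa$ outside the balls. Let its support be so small that it misses the balls and that its other images under $\Gamma$ miss $\kappa$. There is an odd coordinate $y_l^+$ with $\hat y_l^+\ne0$ on $a$. Put $\varphi_i=1$ if $y_i^+$ is even and $\varphi_i=y_l^+$ if it is odd. Let $g_i\in{\cal X}_0$ be the vector field $\chi\varphi_i\,\partial/\partial y_i^+$, extended by symmetry.

Near a point of $a$ upstream of the bump, adding $\sum b_ig_i$ to the vector field leaves the functions $y_i^-$ unchanged and changes $y_i^+$ by
$$b_i\int\exp(-\lambda_it)\,(\chi\varphi_i)\circ\Phi_t\,\rd t+O(|b|^2).$$
Since $\varphi_i\circ\Phi_t$ is a positive multiple of $\varphi_i$, the matrix $\partial\hat y^+/\partial b$ at this point is diagonal and invertible. The $\hat y_i^-$ with $i\in I^-(a)$ have independent differentials, because the $y_i^-$ are coordinates and not all odd $\hat y_i^-$ vanish. So the functions in (G2) define a submersion in the variables $(z,\nu,b)$.

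On a compact neighbourhood of the chosen point, and for $g$ near $g_0$, they still do, and the other $\hat y_i^\pm$ have no zeros. By Sard's theorem, for an open dense set of such $g$, zero is a regular value of every subfamily of these functions on this neighbourhood. For each integer bound on the time needed to reach the two charts, countably many such neighbourhoods cover all pairs consisting of $g$ and a framed connection. This proves the claim.

Finally, the set of $f$ satisfying the conclusion is the projection of a Borel set of pairs (vector field, charts), so it has the Baire property. The Kuratowski--Ulam theorem, applied to its preimage under the open map $(f,g)\mapsto f+g$, shows that it is residual; see \cite[8.41, 21.6]{kec95}.
\qed

\subsection{Frames and trajectories}

Consider a sequence of trajectory segments whose maximal distance from $Y$ tends to zero, and parametrise them by arclength. A piece of trajectory within distance $d$ of a hyperbolic equilibrium has length $O(d)$. Hence, by the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a chain in $Y$, also parametrised by arclength, whose first and last connections may be truncated. Between consecutive connections the segments stay in a chart for a time that tends to infinity.

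If the segments have trivial isotropy, then near each connection they lift to the corresponding $M_\sigma$. Along a further subsequence the lifts converge to framed connections. If instead the segments are all fixed by some $\sigma\ne1$, then every connection of the chain has isotropy $\{1,\sigma\}$. In this case we lift the segments to trajectories in the boundary of $M_\sigma$ and pass to a limit in the same way. In both cases we call the resulting sequence of framed connections a \emph{limit chain}.

Suppose that $a$ ends and $b$ starts at an equilibrium $\xi$ with eigenvalues $\lambda_i$. Let $\alpha_i=1$ if the coordinate $y_i$ of $\xi$ is odd under the involution that fixes $a$, and $\alpha_i=0$ otherwise. Define $\beta_i$ likewise for $b$. Consider a trajectory that passes in time $T$ from a point near $a$, with $r=\exp(-m)$, through the chart to a point near $b$, with $r=\exp(-m')$. By \eqref{lin},
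\begin{equation}\label{pass}
\hat y_i^-(\hbox{end})=\hat y_i^+(\hbox{start})\exp(h_i),\qquad h_i=\lambda_iT-\alpha_im+\beta_im'.
\end{equation}
For a trajectory in the boundary the same formula holds with $m=0$ and $m'=-\log|\rd\Phi_T\nu|$.

\begin{lemma}\label{lpass}
Let $a$ and $b$ be consecutive in a limit chain, and let $D$ be the set of indices outside $I^+(a)\cup I^-(b)$. Then the pairs $(\alpha_i,\beta_i)$, $i\in D$, are distinct and different from $(0,0)$, and $|D|\le2$. Consequently,
\begin{equation}\label{mono}
p(b)\le n-2-q(b)\le p(a).
\end{equation}
\end{lemma}

\proof
Along the sequence of segments $T\to\infty$, while $h_i$ is bounded for $i\in D$ by \eqref{pass}. An index with the pair $(0,0)$ has $h_i=\lambda_iT$, which is unbounded. Two indices with the same pair have $h_i-h_j=(\lambda_i-\lambda_j)T$, which is unbounded as well. Three indices with the pairs $(1,0)$, $(0,1)$ and $(1,1)$ have $h_i+h_j-h_k=(\lambda_i+\lambda_j-\lambda_k)T$, which is unbounded by (G1). Thus $n-p(a)-q(b)\le|D|\le2$. Together with \eqref{pq} this gives \eqref{mono}.
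\qed

We call $(a,b)$ a \emph{regular pair} if $a$ and $b$ are rigid and have the same index, $a$ ends where $b$ starts, the sets $I^+(a)$ and $I^-(b)$ are disjoint, and the two remaining indices have distinct non-zero pairs $(\alpha_i,\beta_i)$. By lemma \ref{lpass}, if $a$ and $b$ are consecutive in a limit chain and $p(b)=p(a)$, then $b$ is rigid. If $a$ is rigid too, the pair is regular.

\begin{lemma}\label{lfin}
\begin{itemize}
\item[(i)] A limit chain whose connections all have the same isotropy has at most $n-1$ members.
\item[(ii)] The lengths of the connections in $Y$ are bounded by a constant $K_0$.
\item[(iii)] There are only finitely many rigid framed connections over $Y$.
\end{itemize}
\end{lemma}

\proof
(i) Let $a_1,\dots,a_s$ be consecutive members. At each junction $\alpha_i=\beta_i$, so $|D|\le1$ and $p(a_k)+q(a_{k+1})\ge n-1$. Subtracting these inequalities from the sum of the inequalities \eqref{pq}, we obtain
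\begin{equation}\label{same}
q(a_1)+p(a_s)\le n-1-s.
\end{equation}

(ii) Otherwise there would be arbitrarily long connections with the same isotropy. They would have a limit chain of infinite length. Since each connection has finite length, this contradicts (i).

(iii) Otherwise there is a sequence of distinct rigid framed connections with the same isotropy, source, target and sets $I^\pm$. Cut them off at small spheres in the local unstable manifold of the source and the local stable manifold of the target. By (ii) a subsequence has a finite limit chain $a_1,\dots,a_s$. By continuity $I^-(a_1)\supset I^-$ and $I^+(a_s)\supset I^+$. Now \eqref{same} forces $s=1$ and $I^\pm(a_1)=I^\pm$. So the members of the subsequence approach the rigid $a_1$ within the zero set that defines it. They eventually coincide with $a_1$, a contradiction.
\qed

For each rigid $a$ choose a point $z_a$ on the underlying connection, and the hyperplane through $z_a$ orthogonal to $f(z_a)$. By (G2), the functions
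$$u=(\hat y_i^-)_{i\in I^-(a)},\qquad v=(\hat y_i^+)_{i\in I^+(a)},\qquad r=\exp(-m)$$
are coordinates near $a$ on the lift of this hyperplane. Using maximum norms, define the cross sections
$$H_a(\eta)=\{|u|<\eta,\ |v|<\eta,\ 0<r<\eta\},\qquad 0<\eta\le\eta_0.$$
We take $\eta_0$ so small that they are disjoint and that the remaining $\hat y_i^\pm$ are bounded away from zero on them. An \emph{$\eta$-passage} is a trajectory segment from $H_a(\eta)$ to $H_b(\eta)$, for a regular pair $(a,b)$, that follows $a$ into the chart of their common equilibrium and stays there until it leaves along $b$.

\begin{lemma}\label{lreg}
For each $\eta\in(0,\eta_0]$ there is $\delta>0$ with the following property. A forward trajectory contained in $B_\delta(Y)$ either converges to an equilibrium of $Y$ or is, after some time, a concatenation of $\eta$-passages.
\end{lemma}

\proof
For small $\delta$, a trajectory in $B_\delta(Y)$ of finite length converges to an equilibrium of $Y$. By lemma \ref{lfin}(i), one of infinite length has trivial isotropy. We consider only such trajectories, and put $K=(n+2)K_0$.

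First, there is $\varepsilon\in(0,\eta)$ with the following property. If a segment in $B_\varepsilon(Y)$ of length between $K$ and $2K$ leads from $H_a(\varepsilon)$ to $H_b(\varepsilon)$, then $p(b)\le p(a)$, and in case of equality the segment is a concatenation of $\eta$-passages. Indeed, counterexamples with $\varepsilon\to0$ and fixed $a$ and $b$ would have a limit chain from $a$ to $b$ with more than one member. Lemma \ref{lpass} gives $p(b)\le p(a)$. If equality holds, all consecutive pairs in the chain are regular. Segments close enough to the chain are then concatenations of $\eta$-passages, so they are not counterexamples.

Second, there is $\delta\in(0,\varepsilon)$ such that every segment of length $K$ in $B_\delta(Y)$ meets some $H_a(\varepsilon)$. Indeed, a limit chain of such segments contains $n$ complete connections. By \eqref{mono} the index drops on entering a non-rigid member, and it lies between $0$ and $n-2$. So one of these $n$ members is rigid, and nearby segments meet its cross section.

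A trajectory in $B_\delta(Y)$ therefore meets the sections $H_a(\varepsilon)$ at a sequence of points separated by lengths between $K$ and $2K$. The corresponding indices do not increase, so they are eventually constant.
\qed

\begin{theorem}\label{th1}
Let $Y\subset\R^n$ be a type A network satisfying (G1) and (G2). There is a set $Y_0\subset Y$, consisting of the equilibria and finitely many connections, such that every trajectory converging to $Y$ converges to $Y_0$.
\end{theorem}

\proof
Take the connections that carry a rigid frame. As $\eta\to0$, the $\eta$-passages lie in arbitrarily small neighbourhoods of $Y_0$. A trajectory converging to $Y$ eventually stays in each $B_\delta(Y)$, so lemma \ref{lreg} applies for every $\eta$.
\qed

\section{Stability of type A heteroclinic networks}\label{sec4}

The index is constant along a concatenation of $\eta$-passages. We show that trajectories of positive index are rare, and that those of index zero follow principal connections. Let $R$ be the number of rigid framed connections.

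\begin{lemma}\label{ldim}
There is a constant $L$ such that, for small $\eta$ and $p\ge1$, the trajectories that are eventually concatenations of $\eta$-passages of index $p$ fill a set of Hausdorff dimension at most
$$n-p+\frac{\log R}{\log(1/(L\eta))}.$$
\end{lemma}

\proof
Consider two $\eta$-passages for the same regular pair $(a,b)$. We write $(u,v,m)$ for the coordinates at the start, $(u',v',m')$ for those at the end, and $\Delta$ for the difference between the two passages. Put
$$A=|\Delta u|+|\Delta m|,\quad V=|\Delta v|,\quad A'=|\Delta u'|+|\Delta m'|,\quad V'=|\Delta v'|,$$
and $W=A+V+|\Delta u'|+V'$. The constants below do not depend on $\eta$.

For $i\notin I^+(a)$ the function $\hat y_i^+$ has constant sign on $H_a(\eta_0)$, and $\log|\hat y_i^+|$ is Lipschitz in $(u,v,r)$. The same holds for $\hat y_i^-$ on $H_b(\eta_0)$ if $i\notin I^-(b)$. Moreover $|\Delta r|\le\eta|\Delta m|$, and likewise at the end. For the two indices $i\in D$, equation \eqref{pass} reads
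$$\lambda_iT+\beta_im'=\alpha_im+\log|\hat y_i^-|-\log|\hat y_i^+|.$$
At least one of the two $\beta_i$ equals $1$, and the $\lambda_i$ are distinct and non-zero. So the left-hand sides are independent linear forms in $(T,m')$. It follows that $|\Delta T|+|\Delta m'|\le C(W+\eta|\Delta m'|)$. For small $\eta$ this gives $|\Delta T|+|\Delta m'|\le CW$, and hence $|\Delta h_i|\le CW$ for all $i$.

The other equations in \eqref{pass} are
$$v_i=\hat y_i^-\exp(-h_i)\quad(i\in I^+(a)),\qquad u'_i=\hat y_i^+\exp(h_i)\quad(i\in I^-(b)).$$
Each of these quantities has the same sign for both passages and has modulus less than $\eta$. The logarithm of its modulus changes by at most $CW$. Thus $V+|\Delta u'|\le C\eta W$. For small $\eta$ we conclude that, with some constant $C_1$,
$$V\le C_1\eta\,(A+V'),\qquad A'\le C_1(A+V').$$
Put $L=2C_1$ and $\theta=L\eta$, and let $\eta$ be so small that $\theta<1$ and $L\theta\le1$. Then these inequalities give the cone condition
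$$A\le LV\quad\Longrightarrow\quad V\le\theta V'\ \hbox{ and }\ A'\le LV'.$$

By iteration, two points of $H_a(\eta)$ whose first $k$ passages belong to the same regular pairs satisfy $V\le\max(A/L,\,2\eta\theta^k)$. Divide a bounded range of $(u,m)\in\R^{n-1-p}$ into cubes of side $\theta^k$. There are at most $R^k$ sequences of $k$ regular pairs starting at $a$. So the points over this range that make $k$ passages are covered by $O(R^k\theta^{-k(n-1-p)})$ sets of diameter $O(\theta^k)$. The points of $H_a(\eta)$ that make infinitely many passages thus form a set of dimension at most $n-1-p+\log R/\log(1/\theta)$. Taking their trajectories adds at most one.
\qed

The next lemma is a version of the usual computation for type A cycles, cf.\ \cite{km95b,pa11,rod17}.

\begin{lemma}\label{lprin}
Let $z$ lie on a connection with target $\xi$, and let $\lambda_1=e$ be the largest eigenvalue at $\xi$. Let $\alpha_i\in\{0,1\}$, with $\alpha_i=1$ whenever $\lambda_i>0$. Consider points near $z$ whose coordinates $y_i^+$ have fixed signs and satisfy $|y_i^+|\asymp\exp(-\alpha_im)$, where $m\to\infty$.

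Their trajectories leave $\xi$ along a branch $\kappa$ of $W^{pu}(\xi)$, determined by the sign of $y_1^+$. If $\kappa\subset Y$, their lifts converge to a rigid framed connection $b$ of index zero over $\kappa$, which depends only on the $\alpha_i$ and the signs. They cross $H_b(\eta_0)$ with
$$m'=\rho m+O(1),\qquad \rho=\min\{\alpha_i-\lambda_i/e:\ \beta_i=1\}>0.$$
\end{lemma}

\proof
After a time $m/e+O(1)$ the coordinate $y_1$ reaches a fixed small size, and then
$$|y_i|\asymp\exp\bigl(-(\alpha_i-\lambda_i/e)m\bigr).$$
For $i\ne1$ the numbers $\alpha_i-\lambda_i/e$ are positive, and by (G1) they are distinct. So these points converge to a point of the $y_1$-axis, which is $W^{pu}(\xi)$. If $\kappa\subset Y$, then one of the coordinates that are odd for $\kappa$ dominates the others and is comparable to $\exp(-m')$. In the limit, only this coordinate and $y_1$ have $\hat y_i^-\ne0$. Hence $q(b)=n-2$, and $p(b)=0$ by \eqref{pq}.
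\qed

Let $a$ be rigid of index zero. Every unstable coordinate of its target is odd, since an even one would belong to $I^+(a)$. So lemma \ref{lprin} applies to $H_a(\eta_0)$, with the parities $\alpha_i$ of section \ref{sec3}. If the branch lies in $Y$, we call $b$ the \emph{successor} of $a$. Then there is $m_0$ such that the points of $H_a(\eta_0)$ with $m\ge m_0$ go on to $H_b(\eta_0)$, with
\begin{equation}\label{rec}
|m'-\rho m|\le C.
\end{equation}
Here $\rho$ is the factor $\rho_j$ in \eqref{rho} for this pair of connections.

An infinite sequence of successors is eventually periodic by lemma \ref{lfin}(iii), and its periodic part lies over a principal cycle. Conversely, let $X\subset Y$ be a principal cycle. Each of its connections carries a frame along a coordinate direction of its source, which has $q=n-2$ and hence index zero. In particular, the two branches of $W^{pu}$ at each equilibrium of $X$ are exchanged by the involution of the incoming connection. So the successors of any rigid frame of index zero over $X$ run along $X$ up to symmetry, with the same factors $\rho_j$.

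We have $\rho(X)\ne1$ by (G1), because the denominators in \eqref{rho} are principal eigenvalues and each numerator involves a non-principal one. We may therefore enlarge $m_0$ so that the following holds for sequences of values of $m$ that obey \eqref{rec} along a principal cycle $X$:
\begin{itemize}
\item If $\rho(X)<1$, no infinite sequence stays above $m_0$.
\item If $\rho(X)>1$, every infinite sequence that stays above $m_0$ tends to infinity. A sequence stays above any given bound if its first term is large enough.
\end{itemize}

\begin{theorem}\label{th2}
Let $Y\subset\R^n$ be a type A network satisfying (G1) and (G2). Call a point $x$ \emph{exceptional} unless $\omega(x)$ is a principal cycle $X\subset Y$ with $\rho(X)>1$.
\begin{itemize}
\item[(i)] For each $s>n-1$ there is $\delta>0$ such that the exceptional points whose forward trajectories stay in $B_\delta(Y)$ form a set of Hausdorff dimension at most $s$. In particular, for small $\delta$ this set has measure zero.
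\item[(ii)] The exceptional points whose trajectories converge to $Y$ form a set of Hausdorff dimension at most $n-1$.
\end{itemize}
\end{theorem}

\proof
Choose $\eta<\exp(-m_0)$ so small that the bound in lemma \ref{ldim} is at most $s$ for $p\ge1$. By lemma \ref{lprin} we may also assume that every $\eta$-passage of index zero leads from a frame to its successor. Take $\delta$ from lemma \ref{lreg}. The stable manifolds of the equilibria have dimension at most $n-1$, and lemma \ref{ldim} covers the trajectories of positive index.

Any other trajectory in $B_\delta(Y)$ eventually follows a periodic sequence of successors over a principal cycle $X$, with $m>m_0$ throughout. Hence $\rho(X)>1$ and $m\to\infty$, and lemma \ref{lprin} gives $\omega(x)=X$. This proves (i). For each $s$, the set in (ii) is contained in countably many images under the flow of the set in (i), which proves (ii).
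\qed

\begin{theorem}\label{th3}
Let $Y\subset\R^n$ be a type A network satisfying (G1) and (G2).
\begin{itemize}
\item[(i)] $Y$ is f.a.s.\ if and only if it contains a principal cycle $X$ with $\rho(X)>1$. Otherwise, almost every trajectory leaves some fixed neighbourhood of $Y$.
\item[(ii)] $Y$ is e.a.s.\ at every point of every connection if and only if
\begin{itemize}
\item[(a)] $W^{pu}(\xi)\subset Y$ for each equilibrium $\xi\in Y$, and
\item[(b)] $\rho(X)>1$ for each principal cycle $X\subset Y$.
\end{itemize}
\item[(iii)] If $Y$ has finitely many connections, it is e.a.s.\ if and only if (a) and (b) hold.
\end{itemize}
\end{theorem}

\proof
(i) Suppose that $\rho(X)>1$, and let $a$ be a rigid frame of index zero over $X$. Given $\delta$, we have $H_a(\eta)\subset\cB_\delta(Y)$ for small $\eta$, by \eqref{rec} and lemma \ref{lprin}. So $\cB_\delta(Y)$ has interior points. If there is no such cycle, theorem \ref{th2}(i) applies.

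(ii) Let $z$ lie on a connection with target $\xi$. Put $\alpha_i=1$ if $y_i^+(z)=0$, and $\alpha_i=0$ otherwise. For small $\theta>0$, all points of $B_\varepsilon(z)$ except for a proportion $O(\theta)$ satisfy $\theta\varepsilon\le|y_i^+|\le C\varepsilon$ whenever $\alpha_i=1$. Lemma \ref{lprin} applies to these points with $m=-\log\varepsilon$. Letting first $\varepsilon\to0$ and then $\theta\to0$, we see that each branch of $W^{pu}(\xi)$ is followed by asymptotically one half of $B_\varepsilon(z)$.

If (a) and (b) hold, these points reach sections of index zero with arbitrarily large $m$. All successors exist and lead to a cycle with $\rho>1$, so the points belong to $\cB_\delta(Y)$.

If (a) fails at $\xi$, then one branch of $W^{pu}(\xi)$ leaves $B_{2\delta}(Y)$ for some $\delta>0$. So $\cB_\delta(Y)$ has upper density at most $1/2$ at each point of a connection with target $\xi$.

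If (b) fails for $X$, take $z$ on a connection of $X$. The points under consideration follow the group orbit of $X$ until they reach some $H_b(\eta_0)$ with $m<m_0$. Near $z_b$ the set $Y$ lies in the fixed-point subspace of $b$, because all points of $Y$ have non-trivial isotropy. So, if $\eta_0$ was chosen small enough, their distance from $Y$ is then at least $r>\exp(-m_0)$. Thus $\cB_\delta(Y)$ has density zero at $z$ for $\delta<\exp(-m_0)$.

(iii) In this case $\ell(B_\varepsilon(Y))\asymp\varepsilon^{n-1}$, and the part within distance $d>\varepsilon$ of the equilibria has measure $O(d\varepsilon^{n-1})$. On the remaining compact arcs we integrate the proportion of $B_{2\varepsilon}(z)$, or of $B_\varepsilon(z)$, that lies outside $\cB_\delta(Y)$. By the proof of (ii), this proportion tends to zero at every $z$ if (a) and (b) hold. Otherwise, for small $\delta$, its lower limit is at least $1/2$ along a whole connection. Bounded convergence and Fatou's lemma give the two implications.
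\qed

\begin{corollary}\label{cor1}
If $Y$ as above is asymptotically stable, then every principal cycle $X\subset Y$ has $\rho(X)>1$, and its group orbit is e.a.s. The union of the principal cycles is the smallest closed set that contains $\omega(x)$ for almost every $x$ in the basin of $Y$.
\end{corollary}

\proof
Theorem \ref{th3}(ii) gives (b). The group orbit $\Gamma X$ is itself a network satisfying (a) and (b), so it is e.a.s. It is the group orbit of $\omega(x)$ for an open set of points $x$. The rest is theorem \ref{th2}(ii).
\qed

For these networks, the corollary proves the conjecture of \cite{ac98} and shows in addition that nothing else in $Y$ attracts a set of positive measure. It also shows that the condition of \cite{km95} remains generically necessary when unstable manifolds have dimension greater than one.

\section{Other symmetries and complex eigenvalues}\label{sec5}

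We now drop the type A assumption and conditions (G1) and (G2), and consider cycles that contain their unstable manifolds, as in \cite{ac98,km95}. Let $\xi_1,\dots,\xi_M$, with $\xi_{M+1}=\xi_1$, be hyperbolic saddles from different group orbits. Assume that they are non-resonant and that each $\rd f(\xi_j)$ is semisimple. Eigenvalues may be complex or multiple. Our first hypothesis is:
\begin{itemize}
\item[(H1)] $W^u(\xi_j)$ lies in a fixed-point subspace $P_j$ that is invariant under the isotropy subgroup $\Delta_j$ of $\xi_j$. Each trajectory in $W^u(\xi_j)\setminus\{\xi_j\}$ tends to a point of $\Gamma\xi_{j+1}$ that is a sink in $P_j$.
\end{itemize}
Put $X=\bigcup_j\Gamma W^u(\xi_j)$ and $X^p=\bigcup_j\Gamma W^{pu}(\xi_j)$. To a connection with source $\gamma\xi_j$ we attach the subspace $\gamma P_j$. Define $\rho$ by \eqref{rho}, taking the smallest $\rho_j$ if there are several incoming subspaces at $\xi_j$.

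Split the unstable eigenspace at $\xi_j$ as $E_j^p\oplus E_j'$, where $E_j^p$ is principal and $E'_j$ belongs to the other eigenvalues. If $E_j'\ne0$, let $e'_j<e_j$ be the largest real part of an eigenvalue on $E'_j$. The second hypothesis is:
\begin{itemize}
\item[(H2)] If a connection with isotropy $\Sigma$ ends at $\xi_j$, then every irreducible representation of $\Sigma$ that occurs in $E_j'$ also occurs in $E_j^p$.
\end{itemize}
For type A this follows from (H1), since the involution acts as $-1$ on the unstable eigenspace.

\subsection{Construction of the perturbations}

Take a $\Delta_j$-equivariant linearising chart at $\xi_j$, with stable, principal and remaining unstable components $y=(y^s,y^p,y')$. By (H1) and compactness, we can choose it so small that $X$ meets it only in the local stable and unstable manifolds. Let $H_j=\{|y^s|=\hbox{const}\}$ be an incoming cross section, defined by a $\Delta_j$-invariant Euclidean norm that decreases along the stable manifold. Put $Z_j=X\cap H_j$.

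The points of $Z_j$ coming from different sources form disjoint compact sets. Near each of these sets, let $r(y)$ be the distance in the chart from the attached subspace. Then $r^2$ is a smooth $\Delta_j$-invariant function on a neighbourhood of $Z_j$ in $H_j$, on which we may assume $r\le1/2$. By (H1), $|y^p|+|y'|\le Cr$.

There are finitely many smooth equivariant maps $N_{jl}:H_j\to{\rm Hom}(E_j',E_j^p)$, compactly supported in this neighbourhood, such that
\begin{equation}\label{span}
\max_l|N_{jl}(y)w|\ge|w|\qquad\hbox{for all }w\in E_j'\hbox{ and all }y\hbox{ near }Z_j.
\end{equation}
Indeed, let $z\in Z_j$ have isotropy $\Sigma$. By (H2), the $\Sigma$-equivariant linear maps $E'_j\to E_j^p$ have no common kernel. Multiply a basis of them by a $\Sigma$-invariant bump function at $z$, extend by symmetry, and use the compactness of $Z_j$.

Let $\zeta_{jlk}$ be independent standard Gaussian variables, and put $Q_{jl}=\sum_kw_k\zeta_{jlk}\phi_k$. We use two families of weights and functions:
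$$\begin{array}{llll}
\hbox{(I)}&w_k=k^{-2},&\phi_k(s)=\psi(s\exp k),&k\ge1;\\[1mm]
\hbox{(II)}&w_k=1/k!,&\phi_k(s)=s^k,&k\ge0.
\end{array}$$
Here $\psi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define the equivariant map
\begin{equation}\label{kick}
F_j(y)=\Bigl(y^s,\ y^p+\sum_lQ_{jl}(r^2(y))\,N_{jl}(y)y',\ y'\Bigr).
\end{equation}
Since $|y'|\le Cr$, the maps $\phi_k(r^2)N_{jl}y'$ are bounded in $C^1$ uniformly in $k$. We condition on the event ${\cal E}=\{\sum w_k|\zeta_{jlk}|<\varepsilon_0\}$, which has positive probability. For small $\varepsilon_0$ the maps $F_{j,\tau}={\rm id}+\tau(F_j-{\rm id})$, $0\le\tau\le1$, are then diffeomorphisms of $H_j$.

In a flow box $H_j\times[0,1]$ behind $H_j$, replace $f=\partial_t$ by
$$\partial_t+\tau'(t)\,(F_j-{\rm id})\circ F_{j,\tau(t)}^{-1},$$
where $\tau(t)$ is smooth and equal to $0$ near $t=0$ and to $1$ near $t=1$. Extend this by symmetry. The result is an equivariant vector field $f_Q$ that equals $f$ on $X$ and near the equilibria. Its trajectories are those of $f$, except that $F_j$ is applied on crossing $H_j$. It is $C^1$ for family (I) and almost surely smooth for family (II). Every neighbourhood of $f$ in the respective topology has positive probability.

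\subsection{Selection of the principal connections}

\begin{theorem}\label{th4}
Assume (H1), (H2) and $\rho>1$. For family (II), assume in addition that
\begin{equation}\label{gap}
(\rho-1)\Bigl(\frac{e_j}{e_j'}-1\Bigr)>2\qquad\hbox{whenever }E_j'\ne0.
\end{equation}
Then almost surely the flow of $f_Q$ satisfies $\omega(x)\subset X^p$ for almost every $x$ in a neighbourhood of $X$. In particular, $f$ is a $C^1$ limit of vector fields with this property, and a $C^\infty$ limit if \eqref{gap} holds.
\end{theorem}

\proof
We first repeat the estimate of \cite{km95}. Put $m=-\log r$. On $\cal E$ the map $F_j$ increases $r$ at most by a constant factor. So a point of $H_j$ near $Z_j$ stays in the chart for a time $T\ge m/e_j-C$. If $m$ is large, it leaves close to $W^u(\xi_j)$, at a distance at most $C(\exp(-c_jT)+r\exp(t_jT))$ from $P_j$. The transition to the next section takes bounded time and preserves $P_j$. Since $c_j>0>t_j$, the next value of $m$ is at least $\rho_jm-C$.

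Fix $\rho'\in(1,\rho)$ and a starting point near $X$ on one of the sections, with $m$ large. We may disregard the case that its trajectory converges to an equilibrium. Fix $j$ with $E_j'\ne0$, and fix the functions $Q$ at the other equilibria. Let $y_1,y_2,\dots$ be the successive crossings of $\Gamma H_j$, moved to $H_j$ by symmetry, and put $s_k=r^2(y_k)=\exp(-2m_k)$. On $\cal E$ we have
\begin{equation}\label{grow}
m_{k+1}\ge\rho'm_k,\qquad s_{k+1}\le s_k/10.
\end{equation}

By \eqref{kick}, the point $y_k$ is determined by the values $Q_{jl}(s_i)$ with $i<k$. We use this recursion also without conditioning on $\cal E$, and stop it as soon as it is undefined or violates \eqref{span} or \eqref{grow}. Each step evaluates linear functionals of the Gaussian sequence $\zeta$ that are determined by the earlier values. Hence, given those values, the $Q_{jl}(s_k)$ are independent Gaussian variables. Their standard deviation $d_k$ satisfies
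$$d_k\ge\frac{|G(s_k)|}{(\sum_ig_i^2)^{1/2}}$$
for every non-zero finite sum $G=\sum w_ig_i\phi_i$ that vanishes at $s_1,\dots,s_{k-1}$. Indeed, the vector $(g_i)$ is orthogonal to the functionals already evaluated, so the component of $\zeta_{jl}$ along it is still standard Gaussian.

For family (I) take $G=\phi_i$ with $i=\lfloor2m_k\rfloor$. By \eqref{grow} it equals $1$ at $s_k$ and vanishes at the earlier points, so $d_k\ge(2m_k)^{-2}$. For family (II) take the interpolation polynomial $G(s)=\prod_{i<k}(s-s_i)$, a device borrowed from \cite{kh07}. By \eqref{grow} we have $\sum_{i<k}m_i\le m_k/(\rho'-1)$, and therefore
$$d_k\ge\frac1{4^kk!}\exp\Bigl(-\frac{2m_k}{\rho'-1}\Bigr).$$

Choose $\theta$ with $0<\theta<e_j/e_j'-1$. For family (II) we also require $\theta>2/(\rho'-1)$, which \eqref{gap} permits if $\rho'$ was chosen close to $\rho$. By \eqref{span}, the conditional probability that
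$$|F_j(y_k)^p|<\exp(-\theta m_k)\,|y_k'|$$
is at most $C\exp(-\theta m_k)/d_k$. Since $m_k\ge(\rho')^{k-1}m_1$, these probabilities are bounded by the terms of a fixed convergent series. By the Borel--Cantelli lemma, almost surely the opposite inequality holds for all large $k$.

The time $T$ then spent in the chart satisfies $\exp(e_jT)|F_j(y_k)^p|\le C$. So at the exit the component in $E'_j$ is at most
$$C\exp(e_j'T)|y_k'|\le C|y_k'|^{1-e_j'/e_j}\exp(\theta m_ke_j'/e_j)\le C\exp\Bigl(-m_k\bigl(1-(1+\theta)e_j'/e_j\bigr)\Bigr),$$
which tends to zero. Thus the exit points approach $W^{pu}(\xi_j)$. This holds for each $j$, so almost surely the $\omega$-limit set of the starting point lies in $X^p$.

By Fubini's theorem, almost surely the same is true for almost all such starting points. Every trajectory that starts close enough to $X$ passes through such a point or converges to an equilibrium. As the flow is $C^1$, the theorem follows.
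\qed

\section{Examples}\label{sec6}

\subsection{A type A network in any dimension}

Let $\R^n=\R\oplus V_1\oplus V_2\oplus V_3$ with $V_1,V_2\ne0$, and write $x=(s,x_1,\dots,x_{n-1})$ in coordinates adapted to this sum. Let $\sigma_k$ fix $P_k=\R\oplus V_k$ and act as $-1$ on $P_k^\perp$. Then $\Gamma=\{1,\sigma_1,\sigma_2,\sigma_3\}\cong\Z_2^2$. Consider
\begin{equation}\label{ex}
\dot s=(1-|x|^2)s-\sum_id_i(s)x_i^2,\qquad \dot x_i=(1-|x|^2)x_i+s\,d_i(s)x_i,
\end{equation}
where the $d_i$ are affine functions, positive on $[-1,1]$ for the coordinates of $V_1$ and negative for the others.

The unit sphere is invariant. The equilibria $\xi_\pm=(\pm1,0)$ have the eigenvalues $-2$ and $\pm d_i(\pm1)$, which we take to be simple. On the unit sphere of $P_k$ the coordinate $s$ is monotone. So the sphere of $P_1$ is filled by connections from $\xi_+$ to $\xi_-$, and those of $P_2$ and $P_3$ by connections from $\xi_-$ to $\xi_+$. These are of saddle-sink type and form a robust type A network $Y$. By lemma \ref{lgen}, our results apply to generic $\Gamma$-equivariant perturbations of \eqref{ex}.

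Let $e_k$ be the strongest expansion rate and $c_k$ the weakest contraction rate in $V_k$ at the two equilibria, and suppose that $e_2>e_3$. By theorem \ref{th3}, $Y$ is f.a.s.\ if and only if
$$\min(c_2,\,e_1+c_3)\,\min(c_1,\,e_2-e_3)>e_1e_2.$$
In that case it is e.a.s.\ at every point of its connections, and almost all attracted trajectories see only two connections up to symmetry.

If $V_3=0$, the condition is $c_1c_2>e_1e_2$. For $\dim V_1=2$ and $\dim V_2=1$ this is the symmetry and the connection structure of the cycle in \cite{cl22}. The inequalities verified there for its two subcycles imply $c_1c_2<e_1e_2$. So for generic small perturbations almost every trajectory leaves a neighbourhood of that cycle, as the numerical experiments in \cite{cl22} suggested.

\subsection{Selection of the weaker direction}

Keep $V_3=0$, $\dim V_1=2$ and $\dim V_2=1$, but regard \eqref{ex} as equivariant under the group $\Z_2^3$ of sign changes of $x_1,x_2,x_3$. This is the symmetry of the $(B_2^+,B_2^+)$ network of \cite{cl14}. Hypothesis (H1) holds, but (H2) fails at $\xi_+$. Let the coordinates $x_1$ and $x_2$ of $V_1$ expand at $\xi_+$ with rates $\lambda_1>\lambda_2$ and contract at $\xi_-$ with rates $\mu_1$ and $\mu_2$. Assume that
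$$\mu_1/\lambda_1>\mu_2/\lambda_2$$
and $\rho>1$, so that $X$ is asymptotically stable. The value of $\rho$ can be arbitrarily large.

For every $\Z_2^3$-equivariant vector field close to \eqref{ex}, with the rates adjusted accordingly, consider
$$W=\lambda_1^{-1}\log|x_1|-\lambda_2^{-1}\log|x_2|.$$
Its derivative along the flow extends to a smooth function that vanishes at $\xi_+$ and is negative at $\xi_-$. A trajectory near $X$ with $x_1x_2x_3\ne0$ passes both equilibria infinitely often, with passage times tending to infinity. Along a connection or a passage near $\xi_+$, the function $W$ changes by a bounded amount. Along the passages near $\xi_-$ it decreases by amounts tending to infinity. So $W\to-\infty$, and hence $x_1\to0$. Thus almost every trajectory near $X$ eventually leaves $\xi_+$ in the weaker direction $x_2$. Neither the type A assumption in theorem \ref{th2} nor (H2) in theorem \ref{th4} can be omitted.

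\section{Conclusion}\label{sec7}

Near a generic type A network with real eigenvalues, the behaviour of typical trajectories is decided by a finite computation in every dimension. One follows the strong unstable manifolds until they close up, and evaluates $\rho$ on the resulting cycles. Continua of connections affect only transients, and the trajectories with any other long-term behaviour form a set of lower dimension.

For complex eigenvalues our result is partial. Theorem \ref{th4} concerns particular families of perturbations and does not give a residual set. The smooth case with $\rho>1$ but without \eqref{gap} remains open. Lemma \ref{lpass} does not carry over, since a complex pair contributes two coordinates with the same growth rate. It also remains to describe which connections are selected when (H2) fails.

\end{document}
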